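\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\QED}{\hfill {\bf QED}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{nta}[theorem]{Notation}
\numberwithin{equation}{section}

\title{\bf An explicit deformation of circle--invariant symplectic
forms on 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let the circle act freely on a closed oriented
4--manifold $M.$ Hajduk and Walczak proved that contraction with
the generator of the action is a homotopy equivalence from the
space of invariant symplectic forms to a space of nowhere vanishing
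closed 1--forms on $M/S^1.$ We give a short proof by writing down
a homotopy inverse. The new step is an integral formula which
assigns to a nowhere vanishing closed 1--form $\al$ a closed form
$\beta$ with $\al\wedge\beta>0.$

\smallskip

\noindent {\bf AMS classification (2020)}: 53D05, 57S25
\end{abstract}

\bigskip

\section{Introduction}

Let $M$ be a closed oriented 4--manifold. By a symplectic form on
$M$ we mean a closed 2--form $\om$ with $\om^2>0.$ The inequality
is quadratic, so symplectic forms cannot in general be averaged,
and the homotopy type of the space they form is hard to find. The
problem becomes more tractable when the circle acts freely on $M$
and one keeps only the space $S_{inv}$ of invariant symplectic
forms.

Denote by $X$ the generator of the action and by
$\pi:M\to N=M/S^1$ the projection. For $\om\in S_{inv}$ we have
$\iota_X\om=\pi^*\al,$ where $\al$ is a closed 1--form without
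zeros and $[\al]\cup c_1(\pi)=0.$ Bouyakoub \cite{Bo}, extending a
construction of Thurston \cite{Th}, showed that all such $\al$
occur. Invariant forms in a prescribed cohomology class were
constructed in \cite{FGM,FV}, and for actions without fixed points
in \cite{Bw}. The main theorem of Hajduk and Walczak
\cite[Theorem 2.10]{HW} says that $\om\mapsto\al$ is a homotopy
equivalence onto the space of these 1--forms. Our aim is to give a
simpler proof of this theorem.

To recover a symplectic form from $\al$ one needs a closed 2--form
$\beta$ on $N$ with $\al\wedge\beta>0.$ Its existence is quoted
without proof in \cite{HW}. The usual construction is Calabi's
\cite{Ca} (see also \cite{Vo,FV}): find a loop transverse to
$\ker\al$ through each point, make it embedded, thicken it to a
tube carrying a bump form, and add the forms of finitely many tubes
covering $N.$ There is also Sullivan's approach through the
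Hahn--Banach theorem \cite{Su}. Both treat one $\al$ at a time.
Accordingly, the proof in \cite{HW}, which is the only one we know
of, patches local choices together over paths and spheres, deduces
isomorphisms of homotopy groups, and ends with the Whitehead
theorem and the fact that both function spaces have the homotopy
type of CW--complexes.

We replace the construction of $\beta$ by a single formula (Lemma
\ref{main}). If $\al$ is harmonic, then $\beta=*\al$ will do. In
general we take the Hodge dual of the harmonic form cohomologous to
$\al$ and average it, with a weight and a correction term, along a
flow preserving $\al.$ The fundamental theorem of calculus shows
both that the result is closed and that it is positive. As the
formula is continuous in $\al,$ it gives a homotopy inverse of
$\om\mapsto\al$ at once, and the homotopy is a straight line
(Theorem \ref{equiv}). Thus closed transversals, general position,
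tubes, partitions of unity, homotopy groups and CW--structures all
drop out of the proof. Beyond the calculus of forms and flows we
use only the Hodge theorem.

The remaining ingredients are not new. The inflation formula
(\ref{sec}) is Bouyakoub's, and the convexity of the fibers of
$\om\mapsto\al$ was observed in \cite[Lemma 2.7]{HW}; both are
verified below. The idea of sliding along a transverse flow comes
from Moser's method \cite{Mo}, and the same flow is used in
\cite[Lemma 2.3]{FV} to make a loop transverse to $\ker\al.$ In the
last section, which the proof does not depend on, we explain the
relation of our formula to Moser's method.

\section{Homotopy type of the space of invariant symplectic
forms}\label{proof}

We keep $M,$ $X$ and $\pi:M\to N$ as above. All spaces of forms
carry the $C^\infty$ topology. Fix a connection form $\eta,$ that
is, an invariant 1--form on $M$ with $\eta(X)=1.$ Then
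$d\eta=\pi^*c,$ where $c$ is a closed 2--form representing
$c_1(\pi)\in H^2(N,\R)$ up to a nonzero normalizing factor. Orient
$N$ so that a 3--form $\mu$ is positive exactly when
$\eta\wedge\pi^*\mu$ is. Fix also a Riemannian metric on $N,$ with
Hodge star $*$ and volume form $\vol.$

\begin{nta}
We write $\cN$ for the space of nowhere vanishing closed 1--forms
on $N,$ and $\cN_L$ for the subspace of those $\al$ which satisfy
$[\al]\cup c_1(\pi)=0,$ i.e. for which $c\wedge\al$ is exact.
\end{nta}

We use the {\bf Hodge theorem} \cite[Chapter 6]{Wa} in the
following form. There are continuous linear operators
$P:\Omega^k(N)\to\Omega^{k-1}(N)$ such that, for every closed form
$\xi,$ the form $\xi-dP\xi$ is the unique harmonic form in the
class $[\xi].$ (Namely $P=d^*G,$ where $G$ is the Green operator.)
In particular $*(\xi-dP\xi)$ is closed, and $dP\xi=\xi$ if $\xi$ is
exact.

\medskip

If $\om$ is an invariant 2--form on $M,$ then $\iota_X\om$ and
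$\om-\eta\wedge\iota_X\om$ are invariant and annihilated by
$\iota_X,$ so they descend to $N.$ Hence invariant 2--forms
correspond bijectively to pairs
$(\al,\sigma)\in\Omega^1(N)\times\Omega^2(N)$ by
\begin{equation}\label{dec}
\om=\eta\wedge\pi^*\al+\pi^*\sigma,\qquad \iota_X\om=\pi^*\al.
\end{equation}

\begin{lemma}\label{pair} {\bf (cf. \cite{Bo,HW})}
The form (\ref{dec}) belongs to $S_{inv}$ if and only if
\begin{equation}\label{cond}
d\al=0,\qquad d\sigma=-c\wedge\al,\qquad \al\wedge\sigma>0.
\end{equation}
\end{lemma}

{\bf Proof}. This is read off from the identities
$$d\om=-\eta\wedge\pi^*d\al+\pi^*(c\wedge\al+d\sigma),\qquad
\om^2=2\,\eta\wedge\pi^*(\al\wedge\sigma).$$
\QED

Conditions (\ref{cond}) force $\al\in\cN_L,$ so $\Phi(\om)=\al$
defines a continuous map $\Phi:S_{inv}\to\cN_L.$ The next lemma is
what we need to go back.

\begin{lemma}\label{main}
There is a continuous map $\beta:\cN\to\Omega^2(N)$ such that
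$d\beta(\al)=0$ and $\al\wedge\beta(\al)>0$ for every $\al\in\cN.$
\end{lemma}

{\bf Proof}. Fix once and for all a smooth function $\chi\geq0$ on
$\R$ with support in $[-1,1]$ and integral $1.$ Given $\al\in\cN,$
let $\al^\sharp$ be the vector field dual to $\al$ and let $\phi_t$
be the flow of $Y=\al^\sharp/|\al|^2.$ Since $\al(Y)=1$ and
$d\al=0,$ Cartan's formula gives $\phi_t^*\al=\al.$ Put
$$h=-P\al,\qquad \theta=\al+dh,\qquad \nu=dh\wedge*\theta,\qquad
f_t=\chi(t+h).$$
The form $\theta$ is harmonic, so $d{*\theta}=0;$ it may have
zeros. The function $f_t$ on $N$ vanishes identically when
$|t|\geq1+\max|h|.$ Define
\begin{equation}\label{formula}
\beta=\beta(\al)=\int_\R\phi_t^*\bigl(f_t\,(*\theta+\iota_Y\nu)\bigr)\,dt.
\end{equation}

{\it The form $\beta$ is closed.} We have
$df_t=(\partial_tf_t)\,dh,$ hence
$d(f_t\,{*\theta})=(\partial_tf_t)\,\nu.$ As $\nu$ has top degree,
$d(f_t\,\iota_Y\nu)=\mathcal L_Y(f_t\nu).$ Therefore
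$$d\beta=\int_\R\phi_t^*\bigl((\partial_tf_t)\,\nu+\mathcal L_Y(f_t\nu)\bigr)\,dt
=\int_\R\frac{d}{dt}\,\phi_t^*(f_t\nu)\,dt=0.$$

{\it The form $\al\wedge\beta$ is positive.} Contracting
$\al\wedge\nu=0$ with $Y$ we get $\al\wedge\iota_Y\nu=\nu,$ so
$\al\wedge(*\theta+\iota_Y\nu)=(\al+dh)\wedge*\theta=|\theta|^2\vol.$
Since $\phi_t^*\al=\al,$ it follows that
$$\al\wedge\beta=\int_\R\phi_t^*\bigl(f_t\,|\theta|^2\,\vol\bigr)\,dt.$$
The flow preserves the orientation, so the integrand is
nonnegative. It remains to find, for each $x\in N,$ a time $t$ such
that neither $f_t$ nor $\theta$ vanishes at $\phi_t(x).$ The
function $k(t)=t+h(\phi_t(x))$ tends to $\pm\infty$ as
$t\to\pm\infty,$ and its derivative is the value of
$1+dh(Y)=\theta(Y)$ at $\phi_t(x).$ Thus
$$\int_\R\bigl(f_t\,\theta(Y)\bigr)(\phi_t(x))\,dt
=\int_\R\chi(k(t))\,k'(t)\,dt=1,$$
and such a time exists.

{\it The map $\beta$ is continuous.} The data $h,\theta,\nu,Y$
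depend continuously on $\al.$ In particular, near a given $\al$ the
integral (\ref{formula}) may be taken over a fixed interval
$[-T,T].$ The flow, as a smooth map $[-T,T]\times N\to N,$ depends
continuously on its generator $Y.$ So the integrand, and with it
the integral, depends continuously on $\al.$
\QED

We can now prove the theorem of Hajduk and Walczak.

\begin{theorem}\label{equiv}
For every free circle action on a closed oriented 4--manifold the
map $\Phi:S_{inv}\to\cN_L$ is a homotopy equivalence. More
precisely, $\Phi$ has a continuous section $s,$ and $S_{inv}$
deformation retracts onto $s(\cN_L)$ along straight segments lying
in the fibers of $\Phi.$
\end{theorem}

{\bf Proof}. For $\al\in\cN_L$ let $\gamma(\al)=-P(c\wedge\al).$
Since $c\wedge\al$ is exact, $d\gamma(\al)=-c\wedge\al.$ By Lemma
\ref{main} we may divide by the volume form $\al\wedge\beta(\al)$
and define
$$K(\al)=1+\max_N\left|\frac{\al\wedge\gamma(\al)}{\al\wedge\beta(\al)}\right|,$$
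\begin{equation}\label{sec}
s(\al)=\eta\wedge\pi^*\al+\pi^*\bigl(K(\al)\beta(\al)+\gamma(\al)\bigr).
\end{equation}
The number $K(\al)$ and the form $s(\al)$ depend continuously on
$\al.$ The form $\sigma=K\beta+\gamma$ satisfies
$d\sigma=-c\wedge\al$ and $\al\wedge\sigma\geq\al\wedge\beta>0.$
Hence $s(\al)\in S_{inv}$ by Lemma \ref{pair}, and
$\Phi\circ s=\mathrm{Id}.$

For fixed $\al,$ conditions (\ref{cond}) define a convex set of
forms $\sigma,$ so the fibers of $\Phi$ are convex. Consequently
$$H_u(\om)=(1-u)\,\om+u\,s(\Phi(\om)),\qquad u\in[0,1],$$
is a homotopy of maps $S_{inv}\to S_{inv}$ from the identity to
$s\circ\Phi.$ It preserves every fiber of $\Phi$ and fixes
$s(\cN_L)$ pointwise.
\QED

\begin{cor}
Every continuous map from a topological space to $\cN_L$ lifts to
$S_{inv}.$ For every subset $B\subset\cN_L,$ for instance the set
of forms in one cohomology class, $\Phi:\Phi^{-1}(B)\to B$ is a
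homotopy equivalence.
\end{cor}

{\bf Proof}. For the first claim compose the map with $s.$ For the
second restrict $s$ to $B$ and $H_u$ to $\Phi^{-1}(B).$
\QED

\noindent {\bf Remark}. The proof of Lemma \ref{main} works
verbatim on a closed oriented manifold of any dimension $n,$ where
it gives an $(n-1)$--form $\beta.$ The assumption $\dim M=4$ enters
only through Lemma \ref{pair}, where it makes the nondegeneracy
condition linear in $\sigma.$

\section{The integral formula and Moser's method}

Formula (\ref{formula}) is easiest to understand in the special
case when $\theta(Y)>0$ everywhere. Then $k'>0,$ so for each
$r\in\R$ the equation $t+h(\phi_t(x))=r$ has a unique solution
$t=t_r(x),$ which is smooth in $(r,x).$ The map
$\psi_r(x)=\phi_{t_r(x)}(x)$ is a diffeomorphism, with inverse
$y\mapsto\phi_{h(y)-r}(y),$ and
$$\psi_r^*\theta=\al+d(t_r+h\circ\psi_r)=\al.$$
This is Moser's argument for the cohomologous forms $\al$ and
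$\theta.$ Each form $\psi_r^*(*\theta)$ is closed and has positive
product with $\al,$ and the substitution $r=k(t)$ turns
(\ref{formula}) into their average
$$\beta=\int_\R\chi(r)\,\psi_r^*(*\theta)\,dr.$$

If $\theta$ has zeros, no diffeomorphism pulls it back to $\al.$
The integral written in the variable $t$ nevertheless keeps its
meaning. The function $k$ need no longer be monotone, but it still
has to pass through the support of $\chi$ on its way from $-\infty$
to $+\infty,$ and this is all that the proof of positivity uses.

\end{document}
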